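# Optimal estimation of an arbitrary error distribution from noisy high-frequency data

Claude

*Autonomous unpublished manuscript*

## Summary

We estimate the distribution of the measurement errors that contaminate $n$ high-frequency observations of an Itô semimartingale. The errors need only have mean zero and a finite moment of order greater than two, so their distribution may be skewed, discrete or singular. When the latent process is continuous or has finite jump activity, the minimax rate in Wasserstein distance is exactly $n^{-1/2}\log n$. The logarithm is unavoidable even for a Brownian motion with known volatility. When the jumps have activity index $r\in(0,2]$, the minimax rate is $n^{-1/(2+r)}$ up to logarithmic factors. One estimator attains all these rates without knowledge of $r$. The results extend to joint distributions of errors in high-dimensional asynchronous data, and to serially dependent errors.

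## 1. Introduction

High-frequency records of a continuous-time process usually contain measurement errors. In finance these are called microstructure noise, and they carry economic information: they reflect the cost of trading (Roll, 1984) and the liquidity of an asset (Aït-Sahalia & Yu, 2009). Their distribution is often irregular. Bid-ask bounce makes it discrete, and quotes from a limit order book make it skewed (Bibinger et al., 2026).

The moments of the errors are well understood. Jacod et al. (2017) and Li & Linton (2022) estimate them under serial dependence, and Chang et al. (2024) estimate a high-dimensional error covariance matrix from asynchronous data. Less is known about the distribution itself. Chang et al. (2018) estimated it by deconvolving differences of nearby observations. They assume a continuous latent process and a symmetric density whose Fourier transform has no zeros and decays polynomially, and they obtain an $L_2$ error of order $n^{-1/4}$. They leave asymmetric errors and multivariate asynchronous data as open problems. Bibinger et al. (2026) treat skewed errors within the gamma family.

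In nonparametric regression, estimators based on residuals can converge as fast as if the errors were observed, provided that the error density and the regression function are smooth; see Akritas & Van Keilegom (2001), Efromovich (2005) and Müller et al. (2007). Without smoothness, residuals still give consistency (Bott et al., 2013). However, the direct bound on their error is the error of the signal estimator, which for local averages of a diffusion is of order $n^{-1/4}$.

In this paper we determine how well the error distribution can be estimated when nothing is assumed about its shape. For a continuous latent process the answer is $n^{-1/2}\log n$, against $n^{-1/2}$ for directly observed errors. Jumps of activity index $r$ change the exponent to $1/(2+r)$. Thus the order $n^{-1/4}$ is intrinsic only when the jumps are as active as a semimartingale allows.

The reason is that any feature of the error distribution large enough to matter at this accuracy can be used to locate the latent process. Once located, a continuous path can be followed, and the residuals then reveal the feature. A jump can go unnoticed if it nearly preserves the feature, which is why jumps are costly.

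Several ingredients have precedents. We learn features by maximizing sharpness, as in optical focusing (Muller & Buffington, 1974); the underlying alignment problem resembles multi-reference alignment (Perry et al., 2019). We follow the path by a recursion akin to a phase-locked loop, and our lower bound exploits the cycle slips of such loops (Viterbi, 1963). Multiscale bounds on Wasserstein distances are standard; see Niles-Weed & Berthet (2022).

We identify a distribution with its distribution function, and write $\|\cdot\|$ for the $L_1$ norm, $f^{\rm Ft}$ for the Fourier transform and $\operatorname{ave}$ for an arithmetic mean. The Wasserstein distance is $W(F,G)=\|F-G\|$, and ${\rm TV}$ is total variation distance. All proofs are in the Appendix.

## 2. Methodology

### 2.1. Model and data

For $r\in[0,2]$ and $C_1\ge1$, let $\mathcal X_r$ be the class of processes

$$X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dB_s+M_t\qquad(0\le t\le T).$$

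Here $X_0$ is arbitrary, $B$ is a Brownian motion, and $\mu$ and $\sigma$ are progressively measurable and bounded in absolute value by $C_1$. The process $M$ is a purely discontinuous martingale with jumps of size at most one, and the compensator $\nu_t(dy)\,dt$ of its jump measure satisfies $\int|y|^r\nu_t(dy)\le C_1$. These are, with bounded jumps, the classes of Jacod & Reiss (2014). The class $\mathcal X_0$ includes the continuous processes and those with a bounded jump intensity.

We observe $Y_j=X_{t_j}+U_j$ $(j=1,\ldots,n)$.

**Assumption 1.** The times $0\le t_1<\cdots<t_n\le T$ are nonrandom, and $\max_j(t_j-t_{j-1})\le C_1T/n$.

**Assumption 2.** The $U_j$ are independent of $X$, and are independent and identically distributed with distribution $F$ in

$$\mathcal F=\Big\{F:\ \int y\,dF(y)=0,\ \int|y|^q\,dF(y)\le C_2\Big\},\qquad q>2 .$$

The zero mean only fixes the location. As $F$ need not have a density, we use the loss $W$. It equals the $L_1$ distance between quantile functions. It also bounds the error for $E\{g(U)\}$ simultaneously for all 1-Lipschitz functions $g$, for instance for the effective half-spread $E|U|$.

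### 2.2. Estimating the error distribution

The following heuristic motivates the construction. A feature of $F$ with width $h$ and mass $\beta/h$ contributes about $\beta$ to the distance $W$. It can be detected from about $(h/\beta)^2$ observations, during which a diffusion moves by about $hn^{-1/2}/\beta$. The feature can therefore be followed when $\beta$ is much larger than $n^{-1/2}$, whatever its width.

We first describe the paths that can be followed. For $x\in\mathbb R^n$, put $x_i=x_n$ when $i>n$, and let $o_j(x;L)=\max_{j\le i\le j+L}|x_i-x_j|$. Let $\Gamma\ge1$ and $n^{-1/2}\log n\le\epsilon\le n^{-1/5}$. We write $x\in\mathcal R(\Gamma,\epsilon)$ if $\max_jo_j(x;n^{1/2})\le\Gamma$ and $x=x^c+v+e$, where:

- **(R1)** $\sum_L(n/L)\,o_j(x^c;L)^2\le\Gamma^2\log n$ for every $j$, the sum being over $L=1,2,4,\ldots$ with $L\le2n$;
- **(R2)** $n^{-1}\sum_jo_j(x^c;L)\le\Gamma(L/n)^{1/2}$ for every integer $1\le L\le n/\log n$;
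- **(R3)** $v$ changes value at most $\Gamma n\epsilon^2/\log n$ times, $\max_j|v_j|\le\Gamma\log n$ and $\max_j|e_j|\le\epsilon$.

Fix $\Gamma$, $\epsilon$ and a confidence exponent $\kappa\ge1$. Let $\mathcal K$ be a real, even Schwartz function such that $\mathcal K^{\rm Ft}$ equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Put $\mathcal K_h(y)=\mathcal K(y/h)/h$, and let

$$h_0=2^{13}\epsilon,\qquad\mathcal H=\{h_0,2h_0,4h_0,\ldots\}\cap(0,n^{-1/12}],\qquad\eta=\Gamma(n^{-1}\log n)^{1/2}.$$

Let $\mathcal G=\{i/n:i\in\mathbb Z,\ |i|\le n^2\}$, and let $\mathcal V$ be the set of sequences obtained by rounding to $\epsilon\mathbb Z$ a sequence $v$ that satisfies (R3). We split the data into four parts, indexed by $I_l=\{j:j\equiv l\bmod4\}$, and put $I_l'=I_l\cap[1,n/2]$.

*Step 1: learning the features.* For $j\le n/2$, let $\bar x_j$ be a median of $\{Y_i:i\in I_1,\ j\le i\le j+n^{1/2}\}$.

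For $h\in\mathcal H$, cut the indices into $N_h=\lfloor n/\ell_h\rfloor$ consecutive blocks of length $\ell_h=\lfloor nh^2/(40\Gamma)^2\rfloor$. These cover $[1,n/2]$. Let $\mathcal Z_h$ consist of the sequences that are constant on each block, start at zero, take values in $(h/40)\mathbb Z$ and have total variation at most $3N_hh/40$. Define

$$S_h(y;z)=\operatorname*{ave}_{j\in I_1'}\mathcal K_h'(y-Y_j+z_j).$$

Let $z^h$ maximize $\|S_h(\cdot\,;z)\|$ over $z\in\mathcal Z_h+\mathcal V$, and put $\psi_h=\operatorname{sign}S_h(\cdot\,;z^h)$ and $g_h=\psi_h*\mathcal K_h$.

*Step 2: following the path.* A design consists of:

- a sequence $v\in\mathcal V$ and a subset $\mathcal H'\subset\mathcal H$;
- for each $h\in\mathcal H'$, a sign $s_h$, a shift $b_h\in\bar x_1+\mathcal G$ and a power of two $L_h\in[4,n/4]$, the $L_h$ being distinct;
- a threshold $\gamma\in\mathcal G$, an offset $c_0\in\mathcal G$ and a starting value $y_1\in\bar x_1+\mathcal G$.

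For each design and each $j\le n/2$, let

$$Q_j(y)=\sum_{h\in\mathcal H'}s_h\,h\operatorname{ave}\{g_h(Y_i-v_i-y+b_h):\ i\in I_2,\ j+L_h<i\le j+2L_h\}.$$

Set $y_{j+1}=y_j+\eta$ if $Q_j(y_j)>\gamma$, and $y_{j+1}=y_j-\eta$ otherwise. We call $z_j=y_j+v_j+c_0$ $(j\le n/2)$ a candidate path.

*Step 3: selecting a path.* Let $\rho(y)=(1+y^2)^{1/2}$ and $C_3=\Gamma+2(4C_2)^{1/q}+2$. Among the candidates with $\max_j|z_j-\bar x_j|\le C_3$, let $\hat z$ minimize $\sum_{j\in I_3'}\rho(Y_j-z_j)$.

*Step 4: forming residuals.* Split $I_4'$ into $G=\lceil6(\kappa+1)\log n\rceil$ groups of equal size, discarding any remainder. In each group form the empirical distribution of the $Y_j-\hat z_j$, centred at its mean. Let $\hat F_\epsilon$ be the one among these $G$ distributions that is the centre of the smallest $W$-ball containing more than half of them. This is a metric median, as in Hsu & Sabato (2016). If Step 3 has no candidate, or if $\int|y|\,d\hat F_\epsilon>C_2^{1/q}+1$, we replace $\hat F_\epsilon$ by the point mass at zero.

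### 2.3. Properties of the estimator

Define

$$\epsilon_n(r)=\max\big\{n^{-1/2}\log n,\ (n^{-1}\log n)^{1/(2+r)}\big\}.$$

**Proposition 1.** *Under Assumption 1, there is $\Gamma=\Gamma(T,C_1,\kappa)$ such that, for all large $n$, all $r\in[0,2]$ and all $X\in\mathcal X_r$, the sequence $(X_{t_j})$ belongs to $\mathcal R\{\Gamma,\epsilon_n(r)\}$ with probability at least $1-n^{-\kappa}$.*

**Proposition 2.** *Let $Y_j=x_j+U_j$, where $x\in\mathcal R(\Gamma,\epsilon)$ is nonrandom and the $U_j$ are independent with distribution $F\in\mathcal F$. There are $C_*$ and $n_0$, depending only on $\Gamma,q,C_2$ and $\kappa$, such that*

$${\rm pr}\{W(\hat F_\epsilon,F)>C_*\epsilon\}\le n^{-\kappa}\qquad(n\ge n_0).$$

We choose $\epsilon$ by the method of Lepski (1991). Let $\mathcal E=\{2^in^{-1/2}\log n:i=0,1,\ldots\}\cap(0,n^{-1/5}]$. Let $\hat\epsilon$ be the smallest $\epsilon\in\mathcal E$ such that $W(\hat F_\epsilon,\hat F_{\epsilon'})\le2C_*\epsilon'$ for all larger $\epsilon'\in\mathcal E$. Our estimator is $\hat F=\hat F_{\hat\epsilon}$, with $\Gamma$ as in Proposition 1. It does not depend on $r$.

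**Theorem 1.** *Under Assumptions 1 and 2, there is $C=C(T,q,C_1,C_2,\kappa)$ such that, for all large $n$ and all $r\in[0,2]$,*

$$\sup_{X\in\mathcal X_r,\ F\in\mathcal F}E\{W(\hat F,F)\}\le C\epsilon_n(r).$$

The next theorem shows that the bound cannot be improved when $r=0$, and that its exponent cannot be improved for any $r$. This remains so if the errors are symmetric and the law of the increments of $X$ is known.

**Theorem 2.** *Let $t_j=jT/n$ and $0<\sigma\le C_1$. Consider either of the following models.*

*(i) $X_t=X_0+\sigma B_t$, and $\lambda_n=n^{-1/2}\log n$.*

*(ii) For a fixed $r\in(0,2]$, $X_t=X_0+\sigma B_t+M_t$, and $\lambda_n=n^{-1/(2+r)}/\log n$. Here $M$ is a suitable compound Poisson process, whose law depends on $n$, such that $X\in\mathcal X_r$.*

*Then, for some $c>0$,*

$$\liminf_{n\to\infty}\ \inf_{\tilde F}\ \sup_{X_0,\,F}\ {\rm pr}\{W(\tilde F,F)\ge c\lambda_n\}\ge1/2,$$

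*where the infimum is over all estimators, and the supremum is over constants $X_0$ and symmetric $F\in\mathcal F$.*

Let $R_n(r)$ be the minimax value of $E\{W(\tilde F,F)\}$ over $\mathcal X_r\times\mathcal F$ for equispaced data. Theorems 1 and 2 give, for large $n$,

$$c\,\frac{\log n}{n^{1/2}}\le R_n(0)\le C\,\frac{\log n}{n^{1/2}},\qquad\frac{c}{n^{1/(2+r)}\log n}\le R_n(r)\le C\Big(\frac{\log n}{n}\Big)^{1/(2+r)}\quad(0<r\le2).$$

The first statement also holds over the continuous processes in $\mathcal X_0$.

**Remark 1.** For Gaussian errors, a Brownian path cannot be estimated faster than $n^{-1/4}$. Theorem 1 does not require it to be. The proof shows that the path is recovered to an accuracy $\delta$ that depends on $F$, and that centred perturbations of size $\delta$ move this particular $F$ by only $O(\epsilon)$.

**Remark 2.** The empirical distribution of residuals from local averages of $n^{1/2}$ observations has risk $O(n^{-1/4})$ over $\mathcal X_2$. By Theorem 2, this simple method is optimal up to a logarithm when $r=2$. For every $r<2$, Theorem 1 improves on that rate by a power of $n$.

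### 2.4. Multivariate and serially dependent errors

For a distribution $H$ on $\mathbb R^k$, let $H_w$ be the distribution of $w^{\rm T}V$ when $V\sim H$. Define the metric

$$\overline W(H,H')=\sup_{|w|_1\le1}W(H_w,H_w').$$

In finance, this measures the error for the noise in all portfolios at once.

Consider $p$ processes in $\mathcal X_r$, each observed with error on its own nonrandom grid. Suppose that the error vectors at distinct times are independent and identically distributed, are independent of the processes, and have all their marginals in $\mathcal F$. Dependence between components is unrestricted. For $S\subset\{1,\ldots,p\}$, let $F_S$ be the joint distribution of the errors indexed by $S$.

**Theorem 3.** *Fix $k$ and $\kappa_0$, and let $p\le n^{\kappa_0}$. Let $\mathcal S$ be a family of sets of at most $k$ components. Suppose that, for each $S\in\mathcal S$, the grids of the components in $S$ have $n$ common points that satisfy Assumption 1. Then there are estimators $\hat F_S$, not depending on $r$, such that for large $n$*

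$$E\Big\{\max_{S\in\mathcal S}\overline W(\hat F_S,F_S)\Big\}\le C\epsilon_n(r),$$

*where $C$ depends only on $T,q,C_1,C_2,k$ and $\kappa_0$.*

The common times may differ from one set $S$ to another, and no time need be common to all $p$ components. The setting contains the univariate one, so the rate is optimal in the same sense as in Theorem 1.

We now return to a single process, and let $F^{(k)}$ be the distribution of $(U_1,\ldots,U_k)$ for a fixed $k$.

**Theorem 4.** *Suppose that Assumption 1 holds, $X\in\mathcal X_r$, and $(U_j)$ is strictly stationary, independent of $X$, and has its marginal distribution in $\mathcal F$. If its $\beta$-mixing coefficient at lag $l$ is at most $C_4e^{-l/C_4}$, then there is an estimator such that, for large $n$,*

$$E\{\overline W(\hat F^{(k)},F^{(k)})\}\le C\epsilon_{\lfloor n/\log n\rfloor}(r).$$

*If $(U_j)$ is $m$-dependent for a fixed $m$, the bound is $C\epsilon_n(r)$. Here $C$ depends only on $T,q,C_1,C_2,k$, and $C_4$ or $m$.*

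## 3. Discussion

Symmetry, smoothness and a nonvanishing characteristic function are all unnecessary for recovering the error distribution. In Wasserstein distance, the exponent of the minimax rate is determined by the jumps of the latent process. The Brownian component costs exactly one logarithm.

Some questions remain. For $r>0$ our bounds differ by a power of $\log n$. The estimator uses known bounds $C_1$ and $C_2$, and it searches over more than polynomially many paths and designs. It therefore establishes what is statistically possible, and we do not know whether a polynomial-time procedure can match it. Errors that depend on the latent process, or whose scale changes over time, are not covered.

## Appendix

Below, $c$ and $C$ are positive constants that depend only on the quantities allowed in the statement being proved, and $n$ is large. An event holds *with high probability* if it fails with probability $O(n^{-\kappa-1})$.

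### A.1. Proof of Proposition 1

Let $\epsilon=\epsilon_n(r)$. Put $X^d=M$ if $r>1$, and $X^d_t=\sum_{s\le t}\Delta X_s$ if $r\le1$. Then $X^c=X-X^d$ is a continuous Itô process with drift bounded by $2C_1$. Let $x_j^c=X^c_{t_j}$.

The exponential maximal inequality for continuous martingales shows that $\zeta_{j,L}=(n/L)^{1/2}o_j(x^c;L)$ satisfies $E\{\exp(c\zeta_{j,L}^2)\mid\text{the past at }t_j\}\le2$ for $L\le2n$. By successive conditioning, any $N$ such variables attached to nonoverlapping intervals $[j,j+L]$ satisfy

$$E\Big\{\exp\Big(c\sum\zeta^2\Big)\Big\}\le2^N.\tag{A1}$$

Fix $j$, and put $\zeta_0=\zeta_{j,1}$ and $\zeta_i=\zeta_{j+2^{i-1},2^{i-1}}$ for $i\ge1$. The triangle inequality gives $\zeta_{j,2^l}\le\sum_{i\le l}2^{(i-l)/2}\zeta_i$. By Young's inequality, $\sum_l\zeta_{j,2^l}^2\le12\sum_i\zeta_i^2$. There are at most $2+\log_2n$ terms, so (A1) and a union bound over $j$ give (R1) with high probability.

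For (R2), fix $L$ and split the indices $j$ into residue classes modulo $L$. Each class has at most $N=\lceil n/L\rceil\ge\log n$ members. By (A1), with high probability $\sum\zeta_{j,L}^2\le CN$ in every class, for every $L$. Summing over classes and applying the Cauchy–Schwarz inequality gives (R2).

The jumps are bounded by one and $\int y^2\nu_t(dy)\le C_1$. Hence $\exp(\theta M_t-C_1e^{|\theta|}t)$ is a supermartingale for every real $\theta$. Taking $\theta=\pm1$ gives $\sup_t|X^d_t|\le C\log n$ with high probability. Taking $\theta=\pm(\log n)/2$ on each interval $[t_j,t_j+C_1Tn^{-1/2}]$, and using (R1), gives $\max_jo_j(x;n^{1/2})\le C$ with high probability, where $x_j=X_{t_j}$.

Extend $X^d$ as a constant after time $T$. Let $T_0=0$ and $T_{i+1}=\inf\{t>T_i:|X_t^d-X_{T_i}^d|>\epsilon\}$. Then

$${\rm pr}(T_{i+1}-T_i\le s\mid\text{the past at }T_i)\le Cs\epsilon^{-r}.$$

For $r=0$ this is a bound on the probability of a jump. For $0<r\le1$ it follows from $|\sum\Delta X|^r\le\sum|\Delta X|^r$ and Markov's inequality. For $r>1$ it follows from the Burkholder–Davis–Gundy inequality and $\{\sum(\Delta X)^2\}^{r/2}\le\sum|\Delta X|^r$.

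Choose $s=c\epsilon^r$ so that the bound is $1/2$, and let $N=\lceil4T/s+8(\kappa+1)\log n\rceil$. If $T_N\le T$, then at most $N/4$ of the first $N$ gaps exceed $s$. By Azuma's inequality, this has probability at most $e^{-N/8}$. Put $v_j=X^d_{T_i}$ when $T_i\le t_j<T_{i+1}$. Since $N\le C(\epsilon^{-r}+\log n)\le Cn\epsilon^2/\log n$, condition (R3) holds with high probability. ∎

### A.2. Proof of Proposition 2

After rounding, we may assume that $x=x^c+v+e$ with $v\in\mathcal V$ and $\max_j|e_j|\le2\epsilon$. By (R1), $|x^c_{j+1}-x_j^c|\le\eta$.

Counting the positions and values of changes gives $\log|\mathcal V|\le Cn\epsilon^2$. Since $|\mathcal H|\le\log n$ and $(\log n)^2\le n\epsilon^2$, there are at most $\exp(Cn\epsilon^2)$ candidates. Also ${\rm pr}\{|U|>(4C_2)^{1/q}\}\le1/4$, so Hoeffding's inequality gives, with high probability,

$$\max_{j\le n/2}|\bar x_j-x_j|\le\Gamma+(4C_2)^{1/q}.\tag{A2}$$

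Define

$$f_h(y)=E\{\mathcal K_h(y-U)\},\qquad J(h)=\|f_h'\|,\qquad\beta_h=h^2J(h).$$

Sums over $h$ are restricted to $\mathcal H$.

**Lemma A1.** *For $h\in\mathcal H$,*

$$c\le J(h)\le C/h,\qquad\beta_{2h}\le C\beta_h,\qquad\|f_h''\|\le J(h)/h.$$

*Moreover, if $\delta\in\mathcal H$ and $\Pi$ is a distribution with mean zero and variance $V$, then the convolution $F*\Pi$ of the two distributions satisfies*

$$W(F*\Pi,F)\le C\Big(\epsilon+\sum_{h\le\delta}\beta_h\Big)+\frac{V\beta_\delta}{2\delta^2}.$$

*Proof.* Clearly $J(h)\le\|\mathcal K'\|/h$. With $s=C_2^{-1/q}$ we have $|E(e^{isU})|\ge1/2$, so $J(h)\ge|(f_h')^{\rm Ft}(s)|\ge s/2$. The identity $\mathcal K_{2h}=\mathcal K_{2h}*\mathcal K_h$ gives $J(2h)\le\|\mathcal K\|J(h)$. Bernstein's inequality states that $\|f'\|\le\|f\|/h$ if $f$ is integrable and $f^{\rm Ft}$ vanishes outside $[-1/h,1/h]$ (Nikol'skii, 1975, Ch. 3). We apply it to $f_h'$.

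Let $F_h$ be the convolution of the function $F$ with $\mathcal K_h$, so that $F_h''=f_h'$ and $\|F-F_h\|\le Ch$. Let $\phi$ be the Schwartz function with $\phi^{\rm Ft}(s)=\{\mathcal K^{\rm Ft}(s)-\mathcal K^{\rm Ft}(s/2)\}/s^2$, and put $\phi_h(y)=\phi(y/h)/h$. As $\phi^{\rm Ft}$ vanishes outside $[-2,2]$,

$$F_{h/2}-F_h=h^2\phi_h*f_{h/4}',\qquad\|F_{h/2}-F_h\|\le C\beta_{h/4}.$$

Summing over $4h_0\le h\le\delta$ gives $\|F-F_\delta\|\le C(\epsilon+\sum_{h\le\delta}\beta_h)$. Taylor's formula gives $\|\int F_\delta(\cdot-y)\,d\Pi(y)-F_\delta\|\le VJ(\delta)/2$. Hence $W(F*\Pi,F)\le2\|F-F_\delta\|+VJ(\delta)/2$. ∎

Regard $g_h$ as fixed, and let

$$m_h(d)=E\{g_h(U+d)\}=\int\psi_h(y)f_h(y-d)\,dy.$$

Then $|g_h|\le\|\mathcal K\|$, $|m_h'|\le J(h)$ and $|m_h''|\le J(h)/h$.

**Lemma A2.** *There is a constant $C_0$ such that the following holds with high probability. For every $h\in\mathcal H$ with $\beta_h\ge C_0(n^{-1/2}+\epsilon h)$, there is $d_h$ such that $|d_h-x_1|\le C/h$ and*

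$$|m_h(d_h+h/8)-m_h(d_h)|\ge hJ(h)/64.$$

*Proof.* For fixed $z\in\mathcal Z_h+\mathcal V$, let

$$\bar S_h(y;z)=E\{S_h(y;z)\}=\operatorname*{ave}_{j\in I_1'}f_h'(y-x_j+z_j).$$

We have $N_h\le Ch^{-2}$ and $\log n\le1/h$. Conditions (R1) and (R3) therefore give $|x_j-z_j-x_1|\le C/h$.

Put $p(y)=\operatorname{ave}_jE\{\mathcal K_h'(y-Y_j+z_j)^2\}$. It follows that $\int\{1+h^2(y-x_1)^2\}p(y)\,dy\le Ch^{-3}$. By the Cauchy–Schwarz inequality,

$$E\|S_h-\bar S_h\|\le Cn^{-1/2}\int p^{1/2}\le Cn^{-1/2}h^{-2}.$$

Changing one observation changes this norm by at most $C/(nh)$. Moreover $|\mathcal Z_h|\le2^{N_h}\binom{4N_h}{N_h}\le2^{5N_h}$, so $\log|\mathcal Z_h+\mathcal V|\le C(h^{-2}+n\epsilon^2)$. McDiarmid's inequality and a union bound show that, for a suitable $C_0$, with high probability and for all $h$,

$$\Delta_h:=\max_z\|S_h(\cdot\,;z)-\bar S_h(\cdot\,;z)\|\le C_0h^{-2}(n^{-1/2}+\epsilon h)/8.$$

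For the bandwidths in the lemma, this gives $\Delta_h\le J(h)/8$.

We next exhibit a good $z$. Let $u_b$ be the mean of $x^c$ on block $b$, and on that block let $z^0$ be $u_b-u_1$ rounded to $(h/40)\mathbb Z$. By (R2), $\sum_jo_j(x^c;\ell_h)\le nh/40$. Hence

$$\sum_b|u_{b+1}-u_b|\le\ell_h^{-1}\sum_jo_j(x^c;\ell_h)\le2N_hh/40,$$

so $z^0\in\mathcal Z_h$. The sum of the absolute deviations of $x^c$ from its block means is at most $2\sum_jo_j(x^c;\ell_h)$. Since $|I_1'|\ge n/9$,

$$\operatorname*{ave}_{j\in I_1'}|x_j-z_j^0-v_j-u_1|\le18h/40+h/80+2\epsilon\le h/2.$$

The bound on $\|f_h''\|$ now gives $\|\bar S_h(\cdot\,;z^0+v)\|\ge J(h)/2$. By the definition of $z^h$,

$$-\operatorname*{ave}_{j\in I_1'}m_h'(x_j-z_j^h)=\int\psi_h(y)\bar S_h(y;z^h)\,dy\ge J(h)/2-2\Delta_h\ge J(h)/4.$$

Thus $|m_h'(d_h)|\ge J(h)/4$ for some $d_h=x_j-z_j^h$. Taylor's formula bounds the increment in the lemma from below by $hJ(h)(1/32-1/128)$. ∎

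Let $R(d)=E\{\rho(U+d)\}$, and let $\theta$ minimize $R$. Jensen's inequality gives $|\theta|\le R(\theta)\le R(0)\le1+C_2^{1/q}$. Also $R''\le1$, and on each bounded interval $R''$ has a positive lower bound that is uniform over $\mathcal F$.

**Lemma A3.** *There is a nonrandom $\delta\in\mathcal H$ with $\sum_{h\le\delta}\beta_h\le C\epsilon$ such that, with high probability, some candidate satisfies $\max_{j\le n/2}|x_j-z_j-\theta|\le3\delta$.*

*Proof.* Let $A$ be a large constant, fixed below. Let $\delta$ be the smallest element of $\mathcal H$ for which $\sum_{h\le\delta}\beta_h\ge A\epsilon$. It exists because the largest bandwidth has $\beta_h\ge cn^{-1/6}$, whereas $\epsilon\le n^{-1/5}$. The bounds $\beta_{h_0}\le C\epsilon$ and $\beta_{2h}\le C\beta_h$ give $\sum_{h\le\delta}\beta_h\le C(A+1)\epsilon$.

Condition on the data indexed by $I_1$, and assume that (A2) and the conclusion of Lemma A2 hold. We construct one design, using the true $v$. In the rest of this proof, the constants do not depend on $A$.

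*Choice of bandwidths.* Let $L_h$ be the power of two with $n^{1/2}/J(h)\le L_h<2n^{1/2}/J(h)$. By Lemma A1, $4\le L_h\le n/4$.

Among the $h\le\delta$, discard those that fail the condition of Lemma A2. Their $\beta_h$ sum to at most $2C_0\epsilon$. Among the remaining bandwidths, keep the largest for each value of $L_h$, and call the resulting set $\mathcal H'$. If $h<h'$ and $L_h=L_{h'}$, then $\beta_h\le2(h/h')^2\beta_{h'}$. Therefore

$$\Lambda:=\sum_{h\in\mathcal H'}\beta_h\ge(A-2C_0)\epsilon/2.\tag{A3}$$

From now on, sums are over $\mathcal H'$.

*Choice of shifts and signs.* Let $\omega_h(a)$ be the larger of the values of $|m_h(b+a)-m_h(b)|$ at $b=d_h$ and at $b=d_h+h/8$. Lemma A2 and the triangle inequality give

$$\omega_h(a)+\omega_h(a-h/8)\ge hJ(h)/64\qquad\text{for all }a.$$

Integrating over $[\delta,2\delta]$ shows that the mean of $\omega_h$ on $[0,2\delta]$ is at least $hJ(h)/256$. Hence there is a single $a\in[0,2\delta]$ with $\sum h\,\omega_h(a)\ge\Lambda/256$. We can therefore choose signs $s_h$ and points $b_h^*\in\{d_h,d_h+h/8\}$ such that

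$$\Phi(d)=\sum s_h\,h\,m_h(d+b_h^*)\qquad\text{satisfies}\qquad\Phi(a)-\Phi(0)\ge\Lambda/256.$$

Choose $b_h$, $\gamma$, $c_0$ and $y_1$ in their grids, within $1/n$ of $b_h^*$, $\{\Phi(0)+\Phi(a)\}/2$, $-\theta$ and $x_1^c$, respectively.

*Approximation of $Q_j$ by $\Phi$.* As $|m_h'|\le J(h)$ and $1/n\le\eta$,

$$|E\{Q_j(y)\}-\Phi(x_j^c-y)|\le\sum hJ(h)\{o_j(x^c;2L_h)+\eta+2\epsilon\}.$$

The $L_h$ are distinct powers of two, and $J(h)<2n^{1/2}/L_h$. The Cauchy–Schwarz inequality, (R1) and $n^{-1/2}\log n\le\epsilon$ give

$$\sum hJ(h)\,o_j(x^c;2L_h)\le\Lambda^{1/2}\Big\{\sum J(h)\,o_j(x^c;2L_h)^2\Big\}^{1/2}\le2\Gamma(\Lambda\epsilon)^{1/2},$$

$$\eta\sum hJ(h)\le\eta\Lambda^{1/2}\Big\{\sum J(h)\Big\}^{1/2}\le\eta\Lambda^{1/2}n^{1/4}\le\Gamma(\Lambda\epsilon)^{1/2}.\tag{A4}$$

Furthermore, $2\epsilon\sum hJ(h)\le2\epsilon\Lambda/h_0=2^{-12}\Lambda$.

The windows in $Q_j$ are disjoint, and the window for $h$ contains $L_h/4$ indices of $I_2$. Thus $Q_j(y)$ is a sum of independent bounded terms, whose squared bounds add up to at most $C\sum h^2/L_h\le C\Lambda n^{-1/2}$. Hoeffding's inequality and a union bound show that, with high probability,

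$$|Q_j(y)-\Phi(x_j^c-y)|\le2^{-12}\Lambda+C(\Lambda\epsilon)^{1/2}\tag{A5}$$

for all $j\le n/2$ and all $y\in y_1+\eta\mathbb Z$ with $|x_j^c-y|\le1$.

*The recursion stays near the path.* By (A4), $\Phi$ changes by at most $2\Gamma(\Lambda\epsilon)^{1/2}$ over a distance $2\eta$. The threshold $\gamma$ is at least $2^{-9}\Lambda-1/n$ above $\Phi(0)$, and at least as far below $\Phi(a)$. By (A3), we can fix $A$ so large that (A5) implies, for $y\in y_1+\eta\mathbb Z$,

$$Q_j(y)<\gamma\ \text{ if }|x_j^c-y|\le2\eta,\qquad Q_j(y)>\gamma\ \text{ if }|x_j^c-y-a|\le2\eta.$$

Let $E_j=x_j^c-y_j$, so that $|E_{j+1}-E_j|\le2\eta$. If $E_j\in[-2\eta,0)$, then $y_{j+1}=y_j-\eta$, so $E_{j+1}\ge E_j$. If $E_j\in(a,a+2\eta]$, then $y_{j+1}=y_j+\eta$, so $E_{j+1}\le E_j$. Since $|E_1|\le1/n$, induction gives $E_j\in[-2\eta,a+2\eta]$ for every $j\le n/2$. Consequently

$$|x_j-z_j-\theta|\le2\delta+2\eta+2\epsilon+1/n\le3\delta.\qquad∎$$

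We now analyse Step 3, conditionally on the data indexed by $I_1\cup I_2$. By (A2), the candidate of Lemma A3 is admitted in that step.

For any admitted candidate, $D_j=x_j-z_j-\theta$ is bounded by $C$. Put $|D|^2=\operatorname{ave}_{j\in I_3'}D_j^2$. Up to a term common to all candidates and a common positive factor, the criterion is

$$\operatorname*{ave}_{j\in I_3'}\{\rho(U_j+\theta+D_j)-\rho(U_j+\theta)\}.$$

Its mean lies between $c|D|^2$ and $|D|^2/2$, and its $j$th term is bounded by $|D_j|$. There are at most $\exp(Cn\epsilon^2)$ candidates. By Hoeffding's inequality, with high probability the criterion differs from its mean by at most $C\epsilon|D|$ for all of them. Let $\hat D$ correspond to $\hat z$. Comparing $\hat z$ with the candidate of Lemma A3 gives

$$c|\hat D|^2-C\epsilon|\hat D|\le9\delta^2/2+3C\epsilon\delta.$$

As $\epsilon\le\delta$, we obtain $|\hat D|\le C\delta$.

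We have $|\hat D_j-\hat D_{j-1}|\le2\eta+4\epsilon$, except where the true or the selected step sequence changes value. There are at most $Cn\epsilon^2$ such indices, and $\hat D$ is bounded. Hence also $\operatorname{ave}_{j\in I_4'}\hat D_j^2\le C\delta^2$.

For Step 4, condition on the first three parts of the data. By Markov's inequality, in at least nine tenths of the groups the mean of the $\hat D_j^2$ is at most $C\delta^2$. Consider such a group, and let $n_G\ge cn/\log n$ be its size. Let $\bar D$ be the group mean of the $\hat D_j$, and let $\Pi$ be the empirical distribution of the $\hat D_j-\bar D$. Lemmas A1 and A3 give $W(H,F)\le C\epsilon$, where $H=F*\Pi$.

The variables $U_j+\hat D_j-\bar D$ are independent, and the average of their distributions is $H$. This has mean zero and a bounded $q$th absolute moment. Their empirical distribution $\tilde H$ therefore satisfies

$$E\|\tilde H-H\|\le n_G^{-1/2}\int\{H(1-H)\}^{1/2}\le Cn_G^{-1/2}\le C\epsilon,$$

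where the integral is bounded because $q>2$. The distribution formed in Step 4 is $\tilde H$ centred at its mean, and centring moves $\tilde H$ by at most $\|\tilde H-H\|$. So, for a suitable constant $C'$, it is within $C'\epsilon$ of $F$ with probability at least $9/10$.

The groups are independent, and the expected proportion of successes is at least $0.81$. By Hoeffding's inequality, more than half of the groups succeed, except with probability $e^{-0.19G}\le n^{-\kappa-1}$. In that case the selected ball has radius at most $2C'\epsilon$ and contains a successful group, so its centre is within $3C'\epsilon$ of $F$. The final replacement in Step 4 is then not triggered. ∎

### A.3. Proof of Theorem 1

Let $\epsilon^*$ be the smallest element of $\mathcal E$ with $\epsilon^*\ge\epsilon_n(r)$, so that $\epsilon^*\le2\epsilon_n(r)$. Suppose that the signal is a fixed sequence in $\mathcal R\{\Gamma,\epsilon_n(r)\}$.

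The classes $\mathcal R(\Gamma,\epsilon)$ increase with $\epsilon$. By Proposition 2, with probability at least $1-n^{-\kappa}\log n$, we have $W(\hat F_\epsilon,F)\le C_*\epsilon$ for every $\epsilon\in\mathcal E$ with $\epsilon\ge\epsilon^*$. On this event $\hat\epsilon\le\epsilon^*$, and

$$W(\hat F,F)\le3C_*\epsilon^*\le6C_*\epsilon_n(r).\tag{A6}$$

The loss never exceeds $2C_2^{1/q}+1$. Conditioning on $X$ and applying Proposition 1 completes the proof. ∎

### A.4. Proof of Theorem 2

We first show that a random walk on a lattice, observed with Gaussian noise, can hide a shift of the lattice. The proof is Lindeberg's replacement argument, run backwards in time.

**Lemma A4.** *Let $u_0\ge u_1\ge\cdots$ be vectors in $[0,1]^n$, with $u_0=(1,\ldots,1)^{\rm T}$ and $u_b=0$ for $b>N$. Suppose that each $u_b-u_{b+1}$ has at most $m$ nonzero entries. Let $\xi\sim N(0,\tau^2I)$, let $Z$ and $Z'$ be standard normal, and let $\zeta_1,\zeta_2,\ldots$ be copies of a variable $\zeta$, all these variables being independent. For $s,\lambda>0$ and an integer $k\ge1$, put*

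$$w_0^2=\frac1{ks^2}+\frac{km\lambda^2}{\tau^2},\qquad\Delta=\sup_{0\le w\le w_0}{\rm TV}(Z+w\zeta,\ Z+wsZ').$$

*Then $V=\xi+\lambda\sum_{b=1}^N\zeta_bu_b$ satisfies ${\rm TV}(V,V-au_0)\le2N\Delta+w_0$ whenever $|a|\le\lambda$.*

*Proof.* Let $G_1,G_2,\ldots$ be further independent $N(0,s^2)$ variables. Let $\Sigma_b$ be the covariance matrix of the Gaussian vector $V_b=\xi+\lambda\sum_{i>b}G_iu_i$. Write

$$\lambda u_b=\lambda k^{-1}(u_{b+1}+\cdots+u_{b+k})+\varepsilon_b.$$

The vector $\varepsilon_b$ has at most $km$ nonzero entries, each in $[0,\lambda]$. Thus a shift of $V_b$ by $\lambda u_b$ is produced by shifting $k$ of the $G_i$ by $1/k$, and $\xi$ by $\varepsilon_b$. It follows that $\lambda^2u_b^{\rm T}\Sigma_b^{-1}u_b\le w_0^2$.

After standardizing $V_b$ and projecting onto the direction of the shift, we obtain

$${\rm TV}(V_b+\lambda\zeta_bu_b,\ V_b+\lambda G_bu_b)\le\Delta.$$

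Adding the independent vector $\lambda\sum_{1\le i<b}\zeta_iu_i$ does not increase this distance. Replacing $\zeta_N,\ldots,\zeta_1$ in turn gives ${\rm TV}(V,V_0)\le N\Delta$. The bound for $b=0$ gives ${\rm TV}(V_0,V_0-au_0)\le w_0$. ∎

*The two hypotheses.* Let $\lambda\to0$ be specified below, and let $a\in\{0,\lambda/2\}$. Take independent $\xi_j\sim N(0,\tau^2)$ and independent Bernoulli variables $\chi_j$ with mean $1/2$. Let $U_j=\xi_j$ if $\chi_j=0$, and let $U_j$ be the point of $a+\lambda\mathbb Z$ nearest to $\xi_j$ if $\chi_j=1$.

The distribution $F_a$ of $U_j$ is symmetric, and it belongs to $\mathcal F$ if $\tau$ is a small enough constant. Integrating the 1-Lipschitz function $y\mapsto{\rm dist}(y,\lambda\mathbb Z)$ gives $W(F_0,F_{\lambda/2})\ge\lambda/4$.

Under hypothesis $a$, take $X_t=X_t^0-a$, where $X^0$ starts at zero and does not depend on $a$. Let $P_a$ be the law of the data. By the usual two-point argument, it suffices to prove that ${\rm TV}(P_0,P_{\lambda/2})\to0$ with $\lambda\ge c\lambda_n$.

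Put $\tilde Y_j=X^0_{t_j}-a+\xi_j$. If $\chi_j=0$, then $Y_j=\tilde Y_j$. If $\chi_j=1$, then $Y_j$ is the point of $X^0_{t_j}+\lambda\mathbb Z$ nearest to $\tilde Y_j$.

In each model we construct side information $\mathcal I$, which includes the $\chi_j$, is independent of $\xi$ and does not depend on $a$, such that

$$X^0_{t_j}=x_j^0+\lambda\sum_{b=1}^N\zeta_bu_{b,j}.\tag{A7}$$

Here $x^0$, $N$ and the $u_b$ are determined by $\mathcal I$. Given $\mathcal I$, the $\zeta_b$ are independent, identically distributed and integer-valued. Finally, $u_{b,j}\in\{0,1\}$ whenever $\chi_j=1$.

Under these conditions, $\mathcal I$ determines the lattice $X^0_{t_j}+\lambda\mathbb Z$ whenever $\chi_j=1$. The data are therefore a function, the same under both hypotheses, of $\mathcal I$ and $\tilde Y-x^0=V-au_0$. It remains to apply Lemma A4 conditionally on $\mathcal I$.

*Model (i).* Let $\ell=\lfloor(\log n)/30\rfloor$ and $\lambda=\sigma(T/n)^{1/2}\ell$. Starting at time zero, cut the time axis into windows of $\ell$ sampling intervals, each open on the left and closed on the right. On each window, $X^0=\sigma B$ is its initial value, plus a Brownian bridge, plus the linear interpolation of an independent increment. This increment divided by $\lambda$ is $N(0,1/\ell)$, whose density is at least $e^{-2\ell}$ on $[-3/2,3/2]$.

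Let $\zeta$ take the values $-1,0,1$ with probabilities $1/6,2/3,1/6$, and let $\zeta'$ be independent and uniform on $[-1/2,1/2]$. The density of $\zeta+\zeta'$ is at most one and is supported on $[-3/2,3/2]$. We can therefore generate each increment by a mixture. With probability $e^{-2\ell}$ it is $\lambda(\zeta+\zeta')$, and otherwise it is drawn from the remaining component.

Call a window active if the first component is chosen and $\chi_j=0$ at all its $\ell$ observation times. Windows are active independently, with probability $2^{-\ell}e^{-2\ell}\ge n^{-1/10}$.

Let $\mathcal I$ contain all the variables generated, except $\xi$ and the $\zeta$'s of the active windows. Let $u_b$ be zero before the $b$th active window, rise linearly across it, and equal one afterwards. Then (A7) and the conditions following it hold.

With probability tending to one, every run of $\lceil n^{1/5}\rceil$ indices contains an active window. Lemma A4 then applies with $m=2\lceil n^{1/5}\rceil$ and $N\le n$. Take $s^2=1/3$ and $k=\lceil n^{2/5}\rceil$, so that $w_0^2=O\{n^{-2/5}(\log n)^2\}$.

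The first five moments of $\zeta$ agree with those of $N(0,1/3)$. The standard normal density $\varphi$ satisfies

$$\Big\|\varphi(\cdot-y)-\sum_{i=0}^5(-y)^i\varphi^{(i)}/i!\Big\|\le y^6\|\varphi^{(6)}\|/720.$$

Hence $\Delta\le Cw_0^6$, and $2N\Delta+w_0=O\{n^{-1/5}(\log n)^6\}\to0$.

*Model (ii).* Let $\lambda=\lambda_n$ and $s^2=\log n$. Write $\varphi_s$ for the $N(0,s^2)$ density, and let ${\rm pr}(\zeta=i)$ be proportional to $\varphi_s(i)$ for $i\in\mathbb Z$. Then $E|\zeta|^r\le2s^r$.

Let $M$ have jumps distributed as $\lambda\zeta$, arriving at rate $\varrho=C_1/\{2(\lambda s)^r\}$. Deleting the jumps of size greater than one puts $X$ in $\mathcal X_r$, and changes its law by $o(1)$ in total variation. We may therefore work without the deletion.

Let $\mathcal I$ contain $B$, the $\chi_j$ and the arrival times $T_b$, and let $u_{b,j}$ indicate that $t_j\ge T_b$. Again (A7) and the conditions following it hold.

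Since $\varrho=o(n)$, with probability tending to one we have $N\le n$ and every subinterval of $[0,T]$ of length $2(\log n)/\varrho$ contains an arrival. We can then take $m\le Cn(\log n)/\varrho$, which gives $m\lambda^2=O\{(\log n)^{-1-r/2}\}$. With $k=1$, we obtain $w_0^2=\{1+o(1)\}/\log n$.

For $w\le w_0$, define $\upsilon$ by $\upsilon^{-2}=s^{-2}+w^2$, so that $\upsilon^2\ge(\log n)/3$. Completing the square shows that the ratio of the densities of $Z+w\zeta$ and $Z+wsZ'$ at $y$ is

$$\sum_{i\in\mathbb Z}\varphi_\upsilon(i-\upsilon^2wy)\Big/\sum_{i\in\mathbb Z}\varphi_s(i).$$

By Poisson summation, as in the lattice smoothing lemma of Micciancio & Regev (2007), both sums equal $1+O(e^{-2\pi^2\upsilon^2})$ uniformly in $y$. Thus $\Delta=O(n^{-6})$, and $2N\Delta+w_0\to0$. ∎

### A.5. Proofs of Theorems 3 and 4

For Theorem 3, take $\kappa=k(\kappa_0+1)+2$. Fix $S$, and use only its $n$ common times. By Proposition 1, the signal of every component in $S$ lies in $\mathcal R\{\Gamma,\epsilon_n(r)\}$, except with probability $kn^{-\kappa}$.

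If $|w|_1\le1$, the combination of these signals with weights $w$ then lies in $\mathcal R\{k\Gamma,\epsilon_n(r)\}$. Indeed, the numbers of changes in (R3) add, and every other condition bounds a seminorm. By Minkowski's inequality, $(F_S)_w\in\mathcal F$.

Let $\mathcal N$ be the set of $w$ with $|w|_1\le1$ and coordinates in $n^{-1}\mathbb Z$. For each $w\in\mathcal N$, apply the estimator $\hat F$, with $k\Gamma$ in place of $\Gamma$, to the combined observations, and call the result $\hat F_{S,w}$. There are $O(n^{k\kappa_0+k})$ pairs $(S,w)$. By (A6), with probability $1-O(n^{-1})$,

$$\max_{S,w}W\{\hat F_{S,w},(F_S)_w\}\le C\epsilon_n(r).$$

Let $\hat F_S$ minimize $\max_{w\in\mathcal N}W(H_w,\hat F_{S,w})$, to within $1/n$, over the distributions $H$ whose marginals lie in $\mathcal F$. Every $w$ in the unit ball is within $k/n$ of $\mathcal N$ in the $\ell_1$ norm, and $W(H_w,H_{w'})\le C_2^{1/q}|w-w'|_1$ for all such $H$. The triangle inequality gives $\max_S\overline W(\hat F_S,F_S)\le C\epsilon_n(r)$ on the same event. The loss never exceeds $2C_2^{1/q}$, which proves Theorem 3.

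For Theorem 4, let $l=k+\lceil3C_4\log n\rceil$ and $n'=\lfloor n/l\rfloor$. Consider the vectors $(Y_{il+1},\ldots,Y_{il+k})$ for $i=0,\ldots,n'-1$. The observation times of each coordinate satisfy Assumption 1 with $n'$ in place of $n$.

By the definition of $\beta$-mixing and induction on the number of vectors, the joint law of the corresponding error vectors is within $n'C_4e^{-(l-k)/C_4}=O(n^{-2})$ of the product of its marginals in total variation. The proof of Theorem 3 used only Proposition 1 for each coordinate separately, and the independence and common distribution of the error vectors. It therefore gives the bound $C\epsilon_{n'}(r)$, which is of the stated order.

In the $m$-dependent case, take $l=k+m$. The error vectors are then exactly independent, and $n'\ge cn$. ∎
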